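\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,booktabs,cite}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Kc}{K_{\rm cov}}

\title{The Sign of the Metric on AdS Vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The action metric of Li, Palti and Petri measures distances along families of AdS vacua. It is positive in the examples studied so far, and has been conjectured to be positive always. Its construction is not covariant. We reduce this metric to a closed formula, and prove that it is positive on the scaling families of all smooth vacua of eleven-dimensional supergravity and of all smooth $\AdS_3$ and $\AdS_4$ vacua of type II supergravity. We then show that the conjecture is false. The metric is indefinite on unwarped $\AdS_5\times\Sigma_g\times S^2\times S^2$ vacua of eleven-dimensional supergravity, and it is negative along an infinite, weakly coupled family of supersymmetric $\AdS_7$ vacua of type IIA. Finally, we build a different metric from the same kinetic terms, by minimising over gauge orbits, and evaluate it exactly. It is covariant, gauge invariant and positive on every family, with or without scale separation. It places the flat space limit at infinite distance along every path.
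\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The kinetic terms of massless scalars give a positive metric on the moduli space of a string vacuum. The Distance Conjecture \cite{OV} ties infinite distances in this metric to towers of light states. Flux vacua with a negative cosmological constant $\Lambda$ also come in infinite families, and the AdS Distance Conjecture \cite{LPV} makes a similar statement about their limit $\Lambda\to0$. Here there is no massless field to supply a metric. The obvious candidate, the kinetic term of the AdS radius, has the wrong sign, because of the conformal factor problem \cite{GHP}.

Li, Palti and Petri \cite{LPP} proposed to let all the parameters of the solution depend on spacetime together, and to read off an \emph{action metric} $K$ from their combined kinetic term. They found that $K$ is positive on the Freund-Rubin families $\AdS_4\times S^7$ and $\AdS_7\times S^4$. Palti and Petri then found it to be positive on DGKT vacua \cite{PP1}, and on $\AdS_4\times\mathbb{CP}^3$, $\AdS_3\times S^3\times CY_2$ and the non-compact directions of $\AdS_3\times S^3\times S^3\times S^1$ \cite{PP2}. Their Metric Positivity Conjecture \cite{PP1}, anticipated in \cite{LPP}, states that $K$ is positive on every family of vacua of quantum gravity.

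These works leave two problems open. The first is whether the conjecture holds. The second, raised in \cite{LPP}, is that the flux contribution relies on a gauge potential adapted to the radial direction of the Poincar\'e patch, and no covariant prescription was found. In this paper we address both.

We first solve the prescription in closed form. This lets us extend positivity from individual examples to whole classes. The classical scaling symmetries generate a family out of any solution. We prove that $K$ is positive on this family for every smooth vacuum of eleven-dimensional supergravity, and for every smooth $\AdS_3$ or $\AdS_4$ vacuum of type II supergravity.

We then give two counterexamples to the conjecture. The first is a family of direct products $\AdS_5\times\Sigma_g\times S^2\times S^2$ in eleven dimensions, to which the published rules apply without any extension. These vacua are not supersymmetric, and the negative direction involves a bounded shape parameter. The second example has neither of these features. It is the type IIA reduction of $\AdS_7\times S^4/\mathbb{Z}_M$, with $N$ units of NS flux. Along the infinite family $M=N^6$ we find
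\be
K=-\tfrac12\,(\delta\log N)^2\;.
\ee
This solution is warped, but the warp factor has a fixed profile, and we show that it does not alter the reduction.

Positivity therefore requires a different metric. We define one by taking the pointwise norm that the kinetic terms assign to a variation of the fields, and minimising its supremum over the volume-preserving representatives of the gauge orbit. Such representatives exist on AdS even when the radius varies. The minimisation can be done exactly. For gravity in $d$ dimensions, coupled to scalars $\phi^i$ and top-form fluxes $f^a$ with kinetic matrices $G_{ij}$ and $Z_{ab}$, it gives
\be
\Kc=G_{ij}\,\delta\phi^i\delta\phi^j+\frac{d}{d-1}\,(\delta\log L_E)^2+\frac{L_E^2}{2(d-1)^2}\,Z_{ab}\,\delta f^a\delta f^b\;,
\ee
where $L_E$ is the AdS radius in Planck units. The AdS radius now contributes with a positive sign, and no direction in spacetime is preferred.

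There are other proposals for a distance between vacua, based on domain walls \cite{BM,MMVV} and on optimal transport \cite{DLMR}. In particular, a distance logarithmic in $\Lambda$ was obtained in \cite{MMVV} for vacua joined by static scalar domain walls. Those constructions are independent of the action metric, and our counterexamples do not bear on them.

Section \ref{sec:general} derives the closed formula and the positivity results. Section \ref{sec:negative} contains the counterexamples, and section \ref{sec:cov} the covariant metric. We summarise in section \ref{sec:summary}.

A note on conventions: the vacua are $\AdS_d$ with $d\geq3$, we write $p=d-1$, and the internal space has dimension $k$. The $d$-dimensional Planck mass is set to one. A variation along the family is denoted by $\delta$, and metrics are written as quadratic forms in such variations. As in \cite{LPP}, flux quanta are large and are treated as continuous.

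\section{The action metric on general families}
\label{sec:general}

In this section we recall the prescription of \cite{LPP,PP1,PP2}, solve it, and determine its sign on families generated by scaling symmetries.

\subsection{The prescription}
\label{sec:rules}

The backgrounds are written in the eleven-dimensional frame for M-theory, and in the string frame for type II:
\be
ds^2=e^{2A}\,\frac{e^{2\sigma}}{z^2}\left(ds^2_{M_p}+e^{2\sigma_1}dz^2\right)+\sum_i e^{2\tau_i}\,d\hat s^2_{i}\;.
\label{ansatz}
\ee
Here $M_p$ is Minkowski space, and $d\hat s_i^2$ is a fixed metric on an internal factor of dimension $k_i$. The dilaton is $\Phi_{10}=\Phi+\hat\Phi$, and is absent in M-theory. In \cite{LPP,PP1,PP2} one has $A=\hat\Phi=0$. When there is a single $\tau$, we also allow $A$ and $\hat\Phi$ to be fixed functions on the internal space. Appendix \ref{app:warp} shows that this only changes the measure used for internal averages $\langle\,\cdot\,\rangle$.

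For constant parameters the AdS radius is $L=e^s$. The Einstein frame metric is $ds_E^2=e^{-2\omega}ds_d^2$, and its radius is $L_E=e^\ell$, where
\be
s=\sigma+\sigma_1\;,\qquad \omega=\frac{2\Phi-\sum_ik_i\tau_i}{p-1}\;,\qquad \ell=s-\omega\;,\qquad c\equiv(p-1)\,\ell\;.
\ee
Up to a constant, $c$ is the logarithm of the holographic central charge.

We write each flux in magnetic form, $F_a=n_a\gamma_a$, where the $\gamma_a$ are fixed, mutually orthogonal internal forms. A spacetime-filling flux is represented by its dual. To each flux we assign the weight
\be
w_a=\frac{L^2}{2p^2}\,\big\langle e^{2A}\,|F_a|^2\big\rangle\;,
\label{weight}
\ee
where $|F_a|^2$ includes the dilaton factor with which it appears next to the Ricci scalar in the action. A Freund-Rubin flux has $w=\frac12$.

The parameters are now made functions of $z$, and a prime denotes $z\partial_z$. The action is normalised as $\frac12\int\sqrt{-g_E}\,\mathcal{L}$. The prescription has three steps, which correspond to equations (2.18), (2.24) and (2.29) of \cite{PP2}.

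\begin{enumerate}
\item[(i)] Gravity and the dilaton contribute the derivative terms
\be
\mathcal{L}_{\rm grav}=e^{-2\ell}\Big[p(p-1)\,\sigma'^2-(p-1)\,\omega'^2-\sum_ik_i\,\tau_i'^2-2p\,\sigma_1'\Big]\;.
\label{Lgrav}
\ee
\item[(ii)] Each flux that varies over the family is dualised to electric form. It is given the potential $C_a\propto e^{\alpha_a}z^{-p}\,\vol_{M_p}\wedge\tilde\gamma_a$, with $\tilde\gamma_a$ a fixed closed internal form. With the sign that reproduces the flux energy \cite{Duff}, it contributes
\be
\mathcal{L}_a=-e^{-2\ell}\,w_a\,(p-\alpha_a')^2\;.
\label{Lflux}
\ee
\item[(iii)] The relations between the parameters that hold on the family are imposed. They leave $\sigma_1$ free, and it is chosen to cancel the terms linear in derivatives:
\be
\delta\sigma_1=\sum_aw_a\,\delta\alpha_a\;.
\label{cancel}
\ee
\end{enumerate}
The remaining quadratic terms define the action metric,
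\be
K=-p(p-1)\,\delta\sigma^2+\G+\sum_aw_a\,\delta\alpha_a^2\;,\qquad
\G=(p-1)\,\delta\omega^2+\sum_ik_i\,\delta\tau_i^2\;.
\label{Kdef}
\ee
The term $\G$ is the usual metric on the space of scalar fields.

\subsection{A closed formula}

Two identities allow us to solve (\ref{cancel}) in general. For the first, take the wedge product of $F_a$ with its electric dual and integrate over the internal space. The result is proportional to $n_ae^{\alpha_a}z^{-d}$. The same integral is the flux term of the action, which is proportional to $\sqrt{-g_E}\,e^{-2\ell}w_a$. Since $\sqrt{-g_E}=e^{d\ell-p\sigma_1}z^{-d}$, we obtain
\be
\delta\alpha_a=\delta c-p\,\delta\sigma_1+\delta\log\frac{w_a}{n_a}\;.
\label{alpha}
\ee

For the second, note that the $d$-dimensional potential $V$ contains each flux through a term $V_a\propto n_a^2$. At the vacuum,
\be
V=-\tfrac12\,p(p-1)\,e^{-2\ell}\;,\qquad V_a=\tfrac12\,p^2\,w_a\,e^{-2\ell}\;.
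\label{pot}
\ee
The potential is stationary with respect to $\tau_i$ and $\Phi$. If any localised sources are held fixed, its variation along the family is therefore $\delta V=\sum_a2V_a\,\delta\log n_a$. This is the statement that
\be
\delta c=p\sum_aw_a\,\delta\log n_a\;.
\label{envelope}
\ee

Let $\nu=p\sum_aw_a$. Substituting (\ref{alpha}) into (\ref{cancel}), and using (\ref{envelope}), gives $p\,\delta\sigma_1=\nu(\delta c-p\,\delta\sigma_1)+\delta\nu-\delta c$. Hence
\be
\delta\sigma_1=\frac{(\nu-1)\,\delta c+\delta\nu}{p\,(\nu+1)}\;,
\label{sigma1}
\ee
and the action metric is
\be
K=-p(p-1)\,(\delta s-\delta\sigma_1)^2+\G+\sum_aw_a\Big(\delta c-p\,\delta\sigma_1+\delta\log\frac{w_a}{n_a}\Big)^2\;.
\label{closed}
\ee

We can check that this is the metric of the earlier papers. The table lists the one-parameter families of \cite{LPP,PP1}, with variations given in units of $\delta s$. The weight follows from (\ref{envelope}).
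\begin{center}
\begin{tabular}{lccccccc}
\toprule
 & $\delta\tau$ & $\delta\Phi$ & $\delta\log n$ & $\delta c$ & $w$ & $\delta\sigma$ & $K/\delta\sigma^2$\\
\midrule
$\AdS_4\times S^7$ & $1$ & -- & $6$ & $9$ & $1/2$ & $2/5$ & $1563/8$\\
$\AdS_7\times S^4$ & $1$ & -- & $3$ & $9$ & $1/2$ & $1/4$ & $516/5$\\
$\AdS_5\times S^5$ & $1$ & $0$ & $4$ & $8$ & $1/2$ & $1/3$ & $116$\\
DGKT \cite{DGKT} & $1/3$ & $-1$ & $4/3$ & $6$ & $3/2$ & $-3/11$ & $3376/27$\\
\bottomrule
\end{tabular}
\end{center}
All four entries in the last column agree with the published values.

\subsection{Scaling families}
\label{sec:scaling}

The equations of eleven-dimensional supergravity are invariant under a constant rescaling of the metric, accompanied by a rescaling of the flux. The type II equations have this symmetry, and also one that shifts the dilaton and rescales the Ramond-Ramond (RR) fields. We call the orbit of a vacuum under these symmetries its \emph{scaling family}.

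We take the vacuum to be smooth and free of sources, with a compact internal space and arbitrary warping. The label $a$ runs over all the field strengths, and the self-dual five-form is counted once. If Chern-Simons couplings prevent a dual flux from being closed, step (ii) does not apply literally, and we take (\ref{alpha}) as the definition of $\delta\alpha_a$. The identity (\ref{envelope}) holds in either case, since it only uses the integrated Einstein and dilaton equations.

On a scaling family $\delta\tau=\delta s$ and the weights are constant. So $\delta\sigma_1=\eta\,\delta c/p$, with $\eta=(\nu-1)/(\nu+1)$, and
\be
K=-p(p-1)\Big(\delta s-\frac{\eta}{p}\,\delta c\Big)^2+(p-1)\Big(\delta s-\frac{\delta c}{p-1}\Big)^2+k\,\delta s^2+\sum_aw_a\,\delta\alpha_a^2\;.
\label{Kscaling}
\ee
By (\ref{cancel}) and the Cauchy-Schwarz inequality, the last term obeys
\be
\sum_aw_a\,\delta\alpha_a^2\;\geq\;\frac{p}{\nu}\,\delta\sigma_1^2=\frac{\eta^2}{p\,\nu}\,\delta c^2\;.
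\label{CS}
\ee

\subsubsection*{Eleven-dimensional supergravity}

Here $k=10-p$ and $\delta c=9\,\delta s$. A magnetic $q$-form has $\delta\log n=(q-1)\,\delta s$, with $q=4$ or $q=7$. So (\ref{envelope}) reads $p\,(3w_4+6w_7)=9$. Some flux must be present, which requires $p\leq6$, and we have $\frac32\leq\nu\leq3$. For $p\geq4$ there is no internal seven-form, so $\nu=3$.

It follows that $\frac95\leq9\eta\leq\frac92$ for $p=2,3$, and that $9\eta=\frac92$ for $p=4,5,6$. In every case $|p-9\eta|\leq\frac52$. Dropping the flux term in (\ref{Kscaling}), we find
\be
\frac{K}{\delta s^2}\;\geq\;\frac{9k}{p-1}-\frac{p-1}{p}\,(p-9\eta)^2\;>\;\frac{36}{5}-\frac{25}{4}\;>\;0\;.
\ee

\subsubsection*{Type II supergravity}

Here $k=9-p$ and $\delta c=8\,\delta s-2\,\delta\Phi$, so $s$ and $c$ are coordinates on the family. The RR fluxes $F_q$, the NS flux $H_3$ and its dual $H_7$ scale as
\be
\delta\log n_q=(q-5)\,\delta s+\tfrac12\,\delta c\;,\qquad \delta\log n_{H_3}=2\,\delta s\;,\qquad \delta\log n_{H_7}=\delta c-2\,\delta s\;.
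\ee
The coefficients of $\delta c$ and $\delta s$ in (\ref{envelope}) give two sum rules,
\be
\tfrac12\sum_qw_q+w_{H_7}=\frac1p\;,\qquad \sum_q(5-q)\,w_q=2w_{H_3}-2w_{H_7}\;.
\ee
The first implies $\nu\geq1$, and so $0\leq\eta<1$. For $d=3$, (\ref{Kscaling}) then gives
\be
K\geq6\,\delta s^2-2(1-\eta)\,\delta s\,\delta c+\big(1-\tfrac12\eta^2\big)\,\delta c^2\;.
\ee
The determinant of this form is $6-3\eta^2-(1-\eta)^2$, which is positive.

For $d=4$ there is no internal $H_7$. The sum rules give $\sum_qw_q=\frac23$ and $0\leq w_{H_3}\leq\frac53$. Therefore $2\leq\nu\leq7$ and $\frac13\leq\eta\leq\frac34$. Using (\ref{CS}),
\be
K\geq2\,\delta s^2+2(2\eta-1)\,\delta s\,\delta c+\Big(\frac12-\frac{2\eta^2}{3}+\frac{\eta^2}{3\nu}\Big)\delta c^2\;.
\ee
The determinant is $4\eta\big(1-\frac43\eta\big)+\frac{2\eta^2}{3\nu}$, which is again positive.

We have shown that \emph{the action metric is positive definite on the scaling family of every smooth vacuum of eleven-dimensional supergravity, and of every smooth $\AdS_3$ or $\AdS_4$ vacuum of type II supergravity.} This covers the M-theory Freund-Rubin families and $\AdS_4\times\mathbb{CP}^3$. It also suggests where to look for a failure: in directions that change the shape of the internal space, or in type II with $d\geq5$.

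\section{Families with a negative metric}
\label{sec:negative}

In this section we show that positivity fails in both of these situations.

\subsection{$\AdS_5\times\Sigma_g\times S^2\times S^2$ vacua}
\label{sec:ads5}

Let $\Sigma$ be a Riemann surface of genus $g\geq2$ with a fixed complex structure and constant curvature. Let $X=S^2\times S^2$ have equal radii and K\"ahler form $J$. On the direct product $\AdS_5\times\Sigma\times X$ we take the four-form flux
\be
G_4=\frac{\sqrt{24}}{L}\left(\sqrt{t}\;\vol_X+\sqrt{\frac{1-t}{2}}\;\vol_\Sigma\wedge J\right)\;,
\ee
where the forms are those of the physical metric. Solutions with K\"ahler internal spaces go back to \cite{Dolan,PvN}, and products of this kind also appear in appendix A of \cite{MTV}.

The flux is covariantly constant and $G_4\wedge G_4=0$, so its Bianchi identity and field equation hold. Its norm is $|G_4|^2=24/L^2$. The Einstein equations $R_{MN}=\frac12\,\iota_MG_4\cdot\iota_NG_4-\frac16\,g_{MN}|G_4|^2$ become
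\be
\mathrm{Ric}_{\AdS}=-\frac{4}{L^2}\,g\;,\qquad
\mathrm{Ric}_\Sigma=-\frac{4(3t-2)}{L^2}\,g\;,\qquad
\mathrm{Ric}_X=\frac{2(1+3t)}{L^2}\,g\;.
\ee
So there is a solution for each $L$ and each $\frac23<t<1$. Its radii, flux quanta and weights are
\be
\begin{aligned}
e^{2\tau_\Sigma}&\propto\frac{L^2}{3t-2}\;, & n_1&\propto\sqrt t\;e^{4\tau_X-s}\;, & w_1&=\tfrac34\,t\;,\\
e^{2\tau_X}&\propto\frac{L^2}{1+3t}\;,\qquad & n_2&\propto\sqrt{1-t}\;e^{2\tau_\Sigma+2\tau_X-s}\;,\qquad & w_2&=\tfrac34\,(1-t)\;.
\end{aligned}
\ee
We have $p=4$ and $\nu=3$, so (\ref{sigma1}) gives $\delta\sigma_1=\delta c/8$.

Let us evaluate the metric at $t=\frac89$, where $w_1=\frac23$ and $w_2=\frac1{12}$. Writing $\delta t=\frac{44}{9}\,\xi$, the variations are
\be
\begin{aligned}
\delta\tau_\Sigma&=\delta s-11\,\xi\;, & \delta\tau_X&=\delta s-2\,\xi\;,\\
\delta\omega&=-2\,\delta s+10\,\xi\;, & \delta c&=9\,\delta s-30\,\xi\;,\\
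\delta\log n_1&=3\,\delta s-\tfrac{21}{4}\,\xi\;,\qquad & \delta\log n_2&=3\,\delta s-48\,\xi\;,\\
\delta\alpha_1&=\tfrac32\,\delta s-\tfrac{17}{4}\,\xi\;, & \delta\alpha_2&=\tfrac32\,\delta s-11\,\xi\;,
\end{aligned}
\ee
and $\delta\sigma=\frac18(30\,\xi-\delta s)$. The last line follows from (\ref{alpha}). It can also be read off from the dual flux $\star G_4$, which gives $\alpha_1=4\sigma+2\tau_\Sigma+\frac12\log t$ and $\alpha_2=4\sigma+2\tau_X+\frac12\log(1-t)$ up to constants. Substituting in (\ref{Kdef}),
\be
\begin{split}
K&=-12\,\delta\sigma^2+3\,\delta\omega^2+2\,\delta\tau_\Sigma^2+4\,\delta\tau_X^2+\tfrac23\,\delta\alpha_1^2+\tfrac1{12}\,\delta\alpha_2^2\\
&=\tfrac{39}{2}\,\delta s^2-180\,\delta s\,\xi+\tfrac{3291}{8}\,\xi^2\;.
\end{split}
\ee
This form is indefinite. A simple negative direction is $\delta s=5\,\xi$, along which the AdS radius grows while the internal volume stays fixed. The conformal factor, the scalars and the fluxes then contribute, in that order,
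\be
K=\left(-\frac{1875}{16}+108+\frac{129}{16}\right)\xi^2=-\frac98\,\xi^2\;.
\label{neg5}
\ee

By continuity, $K$ is indefinite for $t$ in an open interval around $\frac89$, and for all $L$. Both fluxes scale as $L^3$, and their ratio varies with $t$. This region is therefore an open cone in flux space, and it contains quantised solutions of arbitrarily small curvature. We conclude that \emph{the action metric is not positive on this family of smooth, unwarped vacua.} The vacua are not supersymmetric, and we make no claim about their stability.

The endpoint $t=\frac23$ is also useful. There $\Sigma$ can be replaced by a flat torus, and reducing on a circle gives a smooth type IIA vacuum $\AdS_5\times S^1\times X$ with $w_4=\frac12$ and $w_{H_3}=\frac14$. On its scaling family, (\ref{Kscaling}) with $\delta c=0$ gives $K=-\frac52\,\delta s^2$. So the restriction to $d\leq4$ in section \ref{sec:scaling} cannot be dropped. We do not count this as a further counterexample, because these vacua have a modulus, and moduli are treated separately in \cite{PP2}.

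\subsection{$\AdS_7$ vacua in type IIA}
\label{sec:ads7}

It was noted in \cite{PP1} that positivity might hold only on certain paths, and one family in \cite{PP2} is restricted to its non-compact directions. One might also restrict the conjecture to supersymmetric vacua. Our second example survives both restrictions.

The reduction of $\AdS_7\times S^4/\mathbb{Z}_M$ is a solution of massless type IIA with sixteen supercharges \cite{AFRT}. It is the seven-dimensional counterpart of $\AdS_4\times\mathbb{CP}^3$. In the string frame, with $\alpha'=1$, it reads
\be
\begin{gathered}
ds^2=4\pi N\sin\theta\left(d\hat s^2_{\AdS_7}+\tfrac14\,d\theta^2+\tfrac1{16}\sin^2\theta\,d\hat s^2_{S^2}\right)\;,\qquad e^{2\Phi_{10}}=\frac{\pi N}{M^2}\sin^3\theta\;,\\
H_3=\tfrac{3\pi}{4}\,N\sin^3\theta\;\dd\theta\wedge\vol_{S^2}\;,\qquad F_2=\tfrac12\,M\,\vol_{S^2}\;.
\end{gathered}
\ee
This has the form (\ref{ansatz}), with $p=6$, $k=3$, $L^2=4\pi N$ and $e^{2A}=\sin\theta$. The electric duals of $H_3$ and $F_2$ are proportional to $\vol_7$ and $\vol_7\wedge\sin\theta\,\dd\theta$. Both are closed, so step (ii) applies as it stands. There are D6-branes at the poles, but their action density $e^{7A-\hat\Phi}\propto\sin^2\theta$ vanishes there.

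The measure (\ref{measure}) is proportional to $\sin^3\theta\,\dd\theta$, and
\be
L^2e^{2A}\,|H_3|^2=36\;,\qquad L^2e^{2A}\,e^{2\Phi_{10}}|F_2|^2=\frac{16}{\sin^2\theta}\;.
\ee
Since $\langle\sin^{-2}\theta\rangle=\frac32$, the weights are $w_H=\frac12$ and $w_F=\frac13$, so $\nu=5$.

Let $x=\delta\log N$ and $y=\delta\log M$. The solution gives
\be
\delta s=\delta\tau=\tfrac12\,x\;,\qquad \delta\Phi=\tfrac12\,x-y\;,\qquad \delta\omega=-\tfrac1{10}(x+4y)\;,\qquad\delta c=3x+2y\;.
\ee
The last relation confirms (\ref{envelope}) directly. From (\ref{sigma1}) and (\ref{alpha}) we then find $\delta\sigma_1=\delta c/9$ and
\be
\delta\sigma=\tfrac1{18}(3x-4y)\;,\qquad \delta\alpha_H=\tfrac23\,y\;,\qquad \delta\alpha_F=x-\tfrac13\,y\;.
\ee
The action metric is
\be
\begin{split}
K&=-30\,\delta\sigma^2+5\,\delta\omega^2+3\,\delta\tau^2+\tfrac12\,\delta\alpha_H^2+\tfrac13\,\delta\alpha_F^2\\
&=\tfrac3{10}\,x^2+\tfrac{12}{5}\,xy-\tfrac{19}{45}\,y^2\;.
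\end{split}
\ee
It is flat, with Lorentzian signature. It is negative along each of the one-parameter families $M=N^b$ with $b\geq6$. In particular,
\be
M=N^6\;:\qquad K=-\tfrac12\,(\delta\log N)^2\;.
\label{neg7}
\ee

As $N\to\infty$ along this family, $\Lambda\to0$ in Planck units and the string coupling falls as $N^{-11/2}$. The curvature in string units also goes to zero, except within shrinking neighbourhoods of the D6-branes, whose contribution to the weights vanishes in the limit. We conclude that \emph{the action metric is negative along an infinite, weakly coupled family of supersymmetric vacua.}

\subsection{The choice of frame}

It is natural to ask whether a different choice of conformal frame would restore positivity. The quantities $\G$, $w_a$, $\alpha_a$ and $\sigma_1$ do not depend on the frame in which (\ref{ansatz}) is written, but $\sigma$ does. Rescaling the metric by $e^{2\chi}$, where $\chi$ is a function of the scalars, gives
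\be
K\;\to\;K-p(p-1)\left[(\delta\sigma+\delta\chi)^2-\delta\sigma^2\right]\;.
\ee
This dependence arises because the prescription sets aside the curvature of $e^{-2\omega}d\hat s_d^2$ as a non-kinetic term, although it contains derivatives of $\omega$.

The eleven-dimensional frame has $\chi=-\Phi/3$, and turns the coefficient $-\frac12$ in (\ref{neg7}) into $+27$. But (\ref{neg5}) was already computed in that frame. The $d$-dimensional Einstein frame has $\chi=-\omega$. It leaves (\ref{neg5}) unchanged, since $\delta\omega=0$ in that direction, and it turns the value $\frac{1563}{8}$ for $\AdS_4\times S^7$ into $-369$. So none of these frames gives a positive metric in general.

\section{A covariant metric on AdS vacua}
\label{sec:cov}

The split of $s$ into $\sigma$ and $\sigma_1$ is, for constant parameters, only a choice of coordinates. The potential $C_a$ is likewise a choice of gauge. This suggests defining the length of a variation directly on its gauge orbit. The result is a new metric, not a rewriting of $K$.

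\subsection{Variations modulo gauge transformations}

We start from any $d$-dimensional action of the form
\be
S=\frac12\int d^dx\sqrt{-g}\left(R-G_{ij}\,\partial\phi^i\cdot\partial\phi^j-2V_0-\tfrac12\,Z_{ab}\,F^a\cdot F^b\right)\;,
\label{action}
\ee
where $F^a=\dd C^a$ are top forms. The functions $V_0$, $G_{ij}$ and $Z_{ab}$ depend on the scalars, and the two matrices are positive definite. The reductions of section \ref{sec:general} have this form once the fluxes are dualised. A vacuum has constant scalars, AdS radius $L_E=e^\ell$, and $F^a=f^a\,\vol_d$. Its flux quanta are $n_a\propto Z_{ab}f^b$.

We continue each vacuum to hyperbolic space $H^d$, keeping $f^a$ real. This is part of the definition. It gives the flux term the sign of the flux energy, as in step (ii).

A tangent vector to a family of vacua determines a variation $(\delta g=2h,\,\delta\phi,\,\delta C)$, up to the gauge transformations
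\be
\delta g\to\delta g+\mathcal{L}_\zeta\,g\;,\qquad \delta C^a\to\delta C^a+\iota_\zeta F^a+\dd\lambda^a\;,
\ee
with arbitrary smooth $\zeta$ and $\lambda^a$. The scalars $R$, $\phi^i$ and $f^a$ are constant on the background, so their variations are gauge invariant.

In the de Donder and Lorenz gauges, the second-order part of the quadratic action is a Laplacian. Its coefficient is the pointwise quadratic form
\be
Q=h_{\mu\nu}h^{\mu\nu}-\tfrac12(\tr h)^2+G_{ij}\,\delta\phi^i\delta\phi^j+\tfrac12\,Z_{ab}\,\delta C^a\cdot\delta C^b\;.
\label{Q}
\ee
This is the field-space metric of DeWitt and Vilkovisky \cite{DeWitt,Vilk}, of the kind applied to AdS in \cite{LPV}. It is negative on the Weyl rescaling $h\propto g$, and positive on the orthogonal complement of that direction, which is $\tr h=0$. This characterisation of the complement does not refer to a conformal frame. We define
\be
\Kc=\inf_{\tr h=0}\;\;\sup_{x\in H^d}\;Q(x)\;,
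\label{Kcovdef}
\ee
where the infimum runs over all the traceless representatives of the gauge orbit. We use a supremum because the volume of $H^d$ is infinite.

The use of compensating gauge transformations to define a field-space metric is familiar from warped compactifications \cite{DT}. The positivity of the kinetic term in unimodular gauges is discussed in \cite{Baulieu}, and unimodular coordinates for AdS in \cite{AM}. On a closed manifold, however, a change of radius changes the total volume, so it has no traceless representative. The definition (\ref{Kcovdef}) is possible because on $H^d$ such a representative exists and is bounded.

\subsection{The minimum over the gauge orbit}

We evaluate (\ref{Kcovdef}) by finding upper and lower bounds that agree.

\subsubsection*{Upper bound}

Write every member of the family as
\be
ds^2=L_E^2\,\frac{dz^2}{z^2}+L_E^{-2/p}\,\frac{d\vec x^{\,2}}{z^2}\;,\qquad C^a=-\frac{f^a}{p}\,z^{-p}\,\dd^px\;.
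\label{rep}
\ee
The volume form is $z^{-d}\,\dd z\wedge\dd^px$, which does not depend on $L_E$, and $\dd C^a=f^a\,\vol_d$. In an orthonormal frame the variation of the metric is $h=\delta\ell\,\mathrm{diag}(1,-\frac1p,\dots,-\frac1p)$. The form $z^{-p}\dd^px$ has norm $L_E$. So $h$ is traceless, and $Q$ takes the constant value
\be
Q_0=G_{ij}\,\delta\phi^i\delta\phi^j+\frac dp\,\delta\ell^2+\frac{L_E^2}{2p^2}\,Z_{ab}\,\delta f^a\delta f^b\;.
\ee
Hence $\Kc\leq Q_0$.

\subsubsection*{Lower bound}

Now take any traceless representative, with no symmetry assumed. We may suppose that $\sup Q$ is finite, so that $h$ and $\delta C^a$ are bounded. We measure lengths in units of $L_E$, and write $\delta C^a=\iota_{v^a}\vol_d$, so that $\delta C^a\cdot\delta C^b=v^a\cdot v^b$.

The scalar curvature of the family is $-d\,p\,e^{-2\ell}$, so $\delta R=2\,d\,p\,\delta\ell$. For traceless $h$ on an Einstein background, $\delta R=2\nabla^\mu\nabla^\nu h_{\mu\nu}$. The volume form does not vary, so $\dd\,\delta C^a=\delta f^a\,\vol_d$. Every traceless representative therefore satisfies
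\be
\nabla^\mu\nabla^\nu h_{\mu\nu}=d\,p\,\delta\ell\;,\qquad \nabla\cdot v^a=\delta f^a\;.
\label{constraints}
\ee

Let $r$ be the distance from a point, and let $u=\nabla r$. We test these equations against the smooth function $\psi=(\cosh r)^{-\beta}$, with $\beta>p$. From $\nabla_\mu\nabla_\nu\cosh r=g_{\mu\nu}\cosh r$ we have
\be
\nabla_\mu\psi=-\beta\tanh r\;\psi\,u_\mu\;,\qquad
\nabla_\mu\nabla_\nu\psi=\left[\beta(\beta+1)\tanh^2r\;u_\mu u_\nu-\beta\,g_{\mu\nu}\right]\psi\;.
\ee
The volume element grows as $e^{pr}$, so $\psi$ and its first two derivatives are integrable. We can thus multiply (\ref{constraints}) by $\psi$ and move all the derivatives onto $\psi$. To justify this, insert a cutoff function supported in $r\leq r_0+1$, equal to one for $r\leq r_0$, and with uniformly bounded first and second derivatives. Since $h$ and $v^a$ are bounded, the terms with derivatives of the cutoff vanish as $r_0\to\infty$.

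Denote by $[\,\cdot\,]_\beta$ the normalised average over $H^d$ with weight $\psi$. The term in $g_{\mu\nu}$ drops out because $h$ is traceless, and we obtain
\be
d\,p\,\delta\ell=\beta(\beta+1)\,\big[\tanh^2r\;h_{uu}\big]_\beta\;,\qquad \delta f^a=\beta\,\big[\tanh r\;v^a_u\big]_\beta\;.
\ee
The block of $h$ orthogonal to $u$ has size $p$ and trace $-h_{uu}$, so $h_{\mu\nu}h^{\mu\nu}\geq\frac dp\,h_{uu}^2$. Also $Z_{ab}\,v^a\cdot v^b\geq Z_{ab}\,v^a_uv^b_u$. Using $\tanh r\leq1$ and Jensen's inequality,
\be
\sup Q\;\geq\;[Q]_\beta\;\geq\;G_{ij}\,\delta\phi^i\delta\phi^j+\frac dp\left(\frac{d\,p\,\delta\ell}{\beta(\beta+1)}\right)^2+\frac{Z_{ab}\,\delta f^a\delta f^b}{2\beta^2}\;.
\ee
As $\beta\to p$ we have $\beta(\beta+1)\to d\,p$, and the right-hand side tends to $Q_0$. The flux part of this argument is the standard link between bounded primitives of the volume form and the linear isoperimetric inequality, see for example \cite{Gromov}.

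The two bounds agree, and so
\be
\Kc=G_{ij}\,\delta\phi^i\delta\phi^j+\frac{d}{d-1}\,\delta\ell^2+\frac{L_E^2}{2(d-1)^2}\,Z_{ab}\,\delta f^a\delta f^b\;.
\label{Kcov}
\ee
Although (\ref{Kcovdef}) involves a supremum, the result is a quadratic form. The radial potential of \cite{LPP} reappears in (\ref{rep}) as a minimiser. There is one such minimiser for each point on the boundary of $H^d$, and they all give the same value.

\subsection{Positivity and distances}

Each term in (\ref{Kcov}) is non-negative. If their sum vanishes, then $\delta\phi^i=\delta\ell=\delta f^a=0$, so also $\delta n_a=0$, and the vacuum has not changed. Therefore \emph{$\Kc$ is positive definite on every family of AdS vacua of (\ref{action}).} This requires no assumption on supersymmetry, on the dimension, or on scale separation.

The metric also extends the usual one on moduli spaces. Suppose that a moduli space exists for all nearby values of the fluxes. Then $\Lambda$ depends only on the $n_a$, and so does $f^a\propto\partial\Lambda/\partial n_a$. Along the moduli, only the first term of (\ref{Kcov}) survives.

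Since $|\Lambda|\propto e^{-2\ell}$, the length $\Delta$ of any path between two vacua obeys
\be
\Delta\;\geq\;\frac12\sqrt{\frac{d}{d-1}}\;\left|\log\frac{\Lambda_2}{\Lambda_1}\right|\;.
\label{bound}
\ee
So the limit $\Lambda\to0$ is at infinite distance in every family, as proposed in \cite{LPV}.

For the families of section \ref{sec:general} we have $f^a\propto V_a/n_a$. Using (\ref{pot}), the metric becomes
\be
\Kc=\G+\frac{d}{d-1}\,\delta\ell^2+\sum_aw_a\Big(\delta\log\frac{w_a}{n_a}-2\,\delta\ell\Big)^2\;.
\ee
A flux that is constant over the family may either be kept as a top form or be absorbed in $V_0$. This choice affects the value of $\Kc$, but not its positivity or the bound (\ref{bound}). We absorb such fluxes, as is done for $K$ in \cite{PP1}. In units of $(\delta\log N)^2$, where $N$ is the varying flux quantum, we then find
\be
\begin{aligned}
\AdS_4\times S^7\;&:\quad\Kc=\tfrac{19}{4}\;,\\
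\AdS_7\times S^4\;&:\quad\Kc=\tfrac{91}{25}\;,\\
\AdS_5\times S^5\;&:\quad\Kc=\tfrac{37}{9}\;,\\
\text{DGKT}\;&:\quad\Kc=57\;,\\
\text{type IIA }\AdS_7,\;M=N^6\;&:\quad\Kc=115\;.
\end{aligned}
\ee

\section{Summary}
\label{sec:summary}

We have reduced the action metric of \cite{LPP} to the closed formula (\ref{closed}). Its positivity on the Freund-Rubin vacua of M-theory is a special case of a general result, which covers the scaling families of all smooth eleven-dimensional vacua and of all smooth type II vacua with $d=3,4$.

Positivity does not hold in general. It fails on direct products $\AdS_5\times\Sigma_g\times S^2\times S^2$, and along an infinite family of supersymmetric $\AdS_7$ vacua. The Metric Positivity Conjecture is therefore false for the metric for which it was formulated, and a negative action metric cannot be used to exclude a family of vacua. Neither example has parametric scale separation.

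The metric (\ref{Kcov}) has the two properties that $K$ lacks: it is covariant, and it is always positive. It avoids the conformal factor problem because a change of the AdS radius is gauge equivalent to a bounded traceless deformation. For the same reason, its positivity does not constrain which vacua can exist. Like $K$, it is a geometric definition, and we have not related it to an observable. Nor does (\ref{bound}) imply that a tower of states becomes light. That remains the content of the AdS Distance Conjecture, which can now be stated in terms of a distance that exists on every family.

\appendix

\section{Reduction with a warp factor}
\label{app:warp}

In this appendix we show that (\ref{Lgrav}) and (\ref{Lflux}) are unchanged by a warp factor with a fixed profile. Consider
\be
ds^2=e^{2A(y)}\,ds_d^2+e^{2\tau(x)}\,d\hat s_k^2\;,\qquad\Phi_{10}=\Phi(x)+\hat\Phi(y)\;,
\ee
where $ds_d^2$ is any external metric. The Ricci scalar of this doubly warped product is
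\be
\begin{split}
R={}&e^{-2A}\left[R_d-2k\,\nabla_d^2\tau-k(k+1)(\partial\tau)^2\right]\\
&+e^{-2\tau}\left[\hat R_k-2d\,\hat\nabla^2A-d(d+1)(\hat\partial A)^2\right]\;.
\end{split}
\ee
The dilaton kinetic term splits in the same way, $(\partial\Phi_{10})^2=e^{-2A}(\partial\Phi)^2+e^{-2\tau}(\hat\partial\hat\Phi)^2$. No mixed terms appear, since there is no invariant contraction of an external with an internal derivative.

We multiply by $\sqrt{-g}\,e^{-2\Phi_{10}}$. The terms containing $R_d$ or external derivatives are then exactly those of a direct product, times the common factor
\be
\mu(y)=\sqrt{\hat g_k}\;e^{(d-2)A-2\hat\Phi}\;.
\label{measure}
\ee
The other terms have no external derivatives and belong to the potential. The integral of $\mu$ takes the place of the internal volume in the Planck mass, so (\ref{Lgrav}) follows as in the unwarped case. The average $\langle\,\cdot\,\rangle$ is the normalised average with measure $\mu$.

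For the fluxes, $\tilde\gamma_a$ is closed, so $\dd C_a$ equals its value at constant $\alpha_a$ multiplied by $1-\alpha_a'/p$. This factor does not depend on $y$. The flux term is integrated against $\sqrt{\hat g_k}\,e^{dA-2\hat\Phi}=\mu\,e^{2A}$, which gives (\ref{Lflux}) with the weight (\ref{weight}).

\begin{thebibliography}{99}

\bibitem{OV} H.~Ooguri and C.~Vafa, \emph{On the geometry of the string landscape and the swampland}, Nucl. Phys. B {\bf 766} (2007) 21 [hep-th/0605264].

\bibitem{LPV} D.~L\"ust, E.~Palti and C.~Vafa, \emph{AdS and the Swampland}, Phys. Lett. B {\bf 797} (2019) 134867 [arXiv:1906.05225].

\bibitem{GHP} G.W.~Gibbons, S.W.~Hawking and M.J.~Perry, \emph{Path integrals and the indefiniteness of the gravitational action}, Nucl. Phys. B {\bf 138} (1978) 141.

\bibitem{LPP} Y.~Li, E.~Palti and N.~Petri, \emph{Towards AdS distances in string theory}, arXiv:2306.02026.

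\bibitem{PP1} E.~Palti and N.~Petri, \emph{A positive metric over DGKT vacua}, arXiv:2405.01084.

\bibitem{PP2} E.~Palti and N.~Petri, \emph{Metrics over multi-parameter AdS vacua}, arXiv:2504.01316.

\bibitem{BM} I.~Basile and C.~Montella, \emph{Domain walls and distances in discrete landscapes}, arXiv:2309.04519.

\bibitem{MMVV} A.~Mohseni, M.~Montero, C.~Vafa and I.~Valenzuela, \emph{On measuring distances in the quantum gravity landscape}, arXiv:2407.02705.

\bibitem{DLMR} S.~Demulder, D.~L\"ust, C.~Montella and T.~Raml, \emph{Optimal paths across potentials on scalar field space}, arXiv:2604.24843.

\bibitem{Duff} M.J.~Duff, \emph{The cosmological constant is possibly zero, but the proof is probably wrong}, Phys. Lett. B {\bf 226} (1989) 36.

\bibitem{DGKT} O.~DeWolfe, A.~Giryavets, S.~Kachru and W.~Taylor, \emph{Type IIA moduli stabilization}, JHEP {\bf 07} (2005) 066 [hep-th/0505160].

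\bibitem{Dolan} B.P.~Dolan, \emph{A new solution of $d=11$ supergravity with internal isometry group $SU(3)\times SU(2)\times U(1)$}, Phys. Lett. B {\bf 140} (1984) 304.

\bibitem{PvN} C.N.~Pope and P.~van Nieuwenhuizen, \emph{Compactifications of $d=11$ supergravity on K\"ahler manifolds}, Commun. Math. Phys. {\bf 122} (1989) 281.

\bibitem{MTV} V.~Menet, A.~Tomasiello and V.~Van Hemelryck, \emph{Non-supersymmetric M-theory vacua and dark bubbles}, arXiv:2610.08939.

\bibitem{AFRT} F.~Apruzzi, M.~Fazzi, D.~Rosa and A.~Tomasiello, \emph{All $\AdS_7$ solutions of type II supergravity}, JHEP {\bf 04} (2014) 064 [arXiv:1309.2949].

\bibitem{DeWitt} B.S.~DeWitt, \emph{Quantum theory of gravity. I. The canonical theory}, Phys. Rev. {\bf 160} (1967) 1113.

\bibitem{Vilk} G.A.~Vilkovisky, \emph{The unique effective action in quantum field theory}, Nucl. Phys. B {\bf 234} (1984) 125.

\bibitem{DT} M.R.~Douglas and G.~Torroba, \emph{Kinetic terms in warped compactifications}, arXiv:0805.3700.

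\bibitem{Baulieu} L.~Baulieu, \emph{Unimodular gauge and ADM gravity path integral}, arXiv:2012.01116.

\bibitem{AM} J.~Anero and C.P.~Martin, \emph{Unimodular gravity and the gauge/gravity duality}, arXiv:2211.01130.

\bibitem{Gromov} M.~Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Diff. Geom. {\bf 33} (1991) 263.

\end{thebibliography}

\end{document}
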